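\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Bounds on the Lyapunov exponent via a two-site estimate
on the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shamis and Spencer on the
Schr\"odinger operator associated with the standard map. It shows that, for
every large coupling $\lambda$, the Lyapunov exponent is at least
$(1-\epsilon)\ln\lambda$ on a given compact subinterval of $(-1,1)$, apart from
a set of energies of measure at most $\exp(-c\epsilon\lambda^2)$. The original
bounds were $\exp(-c\lambda^\beta)$, with $\beta<4/3$ for all large $\lambda$
and $\beta<2$ for most $\lambda$. The only property of the dynamics that we use
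is that two consecutive positions are independent and uniformly distributed.
\end{abstract}

\section{Introduction}

\subsection{Standard map}

Let $\mu$ be the normalized Lebesgue measure on
$\mathbb{T}^2=(\mathbb{R}/2\pi\mathbb{Z})^2$. It is preserved by the standard map
\[ T(x,y)=(y,\,2y+\lambda\sin y-x)~. \]
For $\omega\in\mathbb{T}^2$ write $T^n\omega=(x_{n-1},x_n)$, put
$V(n)=-\cos x_n$, and consider the Schr\"odinger operator
\begin{equation}\label{eq:H}
(H\psi)(n)=\lambda^{-1}\big(\psi(n-1)+\psi(n+1)\big)+V(n)\psi(n)~.
\end{equation}
Let $\gamma(E)$ be the Lyapunov exponent of the equation $H\psi=E\psi$, averaged
over $\omega$ (see Section~\ref{s:prelim}). For $E=2/\lambda$ this equation is the
linearization of the dynamics along the orbit, and $\gamma(2/\lambda)$ is the
metric entropy of $T$.

Writing $\meas$ for the Lebesgue measure on $\mathbb{R}$, we prove the following.

\begin{thm}\label{thm:stdmap}
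Let $\epsilon>0$ and $0<\xi<1$. For every $\lambda\geq\lambda_0(\epsilon,\xi)$,
\[ \meas\left\{\,|E|\leq1-\xi \,\mid\, \gamma(E)<(1-\epsilon)\ln\lambda\,\right\}
   \leq\exp\left[-c\,\epsilon\,\xi^2\lambda^2\right]~, \]
where $c>0$ is an absolute constant.
\end{thm}

This contains both parts of the main theorem of Shamis and Spencer.

\begin{cor}[{\cite[Theorem 1]{SS}}]\label{cor:SS}
Fix $\epsilon>0$, and let
$Z_\lambda=\{E \mid \gamma(E)<(1-\epsilon)\ln\lambda\}$.
\begin{enumerate}
\item[(a)] If $\beta<4/3$ and $\lambda$ is large, then
$\meas(Z_\lambda\cap[-\frac12,\frac12])<\exp(-\lambda^\beta)$.
\item[(b)] If $\beta<2$ and $E_0\in(-1,1)$, then
\[ \meas\big(Z_\lambda\cap[E_0-\lambda^{-2},E_0+\lambda^{-2}]\big)
   <\exp(-\lambda^\beta) \]
for all $\lambda$ in a set $\Lambda(E_0)$ such that
$\meas(\Lambda(E_0)\cap[2\pi\ell,2\pi(\ell+1)])\to2\pi$ as $\ell\to\infty$.
\end{enumerate}
\end{cor}

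\begin{rmks}\hfill
\begin{enumerate}
\item Theorem~\ref{thm:stdmap} reaches the power $\beta=2$, and it excludes no large
values of $\lambda$. In particular, $\Lambda(E_0)$ can be taken to be a half-line.
\item Keeping the diagonal of the discrete Laplacian in $H$, as in the introduction
of \cite{SS}, shifts the energy by $2/\lambda$. The proof of
Corollary~\ref{cor:SS} covers this convention too.
\end{enumerate}
\end{rmks}

The general plan is that of Spencer \cite{Sp} and of \cite{SS}, and originates with
Avron, Craig, and Simon \cite{ACS}. One bounds the density of states of short
intervals, and then applies the Thouless--Jones formula. Using the distribution of
the potential at one site, Spencer obtained an exceptional set of measure about
$\exp(-c\lambda/\ln\lambda)$. To reach intervals of length $\lambda^{-2}$, Shamis and
Spencer estimate fractional moments of a Green function on three sites. The three
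positions are related by the dynamics, and this leads to singular integrals, to an
analysis of resonances, and to the restrictions on $\beta$ and $\lambda$.

Our observation is that two sites already suffice at the scale $\lambda^{-2}$. Delete
every site $n$ at which
\[ |V(n)-E|\,|V(n+1)-E|\leq C\lambda^{-2}~. \]
The remaining matrix has no eigenvalues within $\lambda^{-2}$ of $E$. By interlacing,
the original matrix has at most one such eigenvalue per deleted site. Since $x_n$ and
$x_{n+1}$ are independent, the expected proportion of deleted sites is
$O(\lambda^{-2}\ln\lambda)$. The invertibility criterion used here is a tridiagonal
form of the classical one of Ostrowski, Brauer, and Brualdi (ovals of Cassini; see
\cite{V}), and we include its proof. The passage to the Lyapunov exponent is also
shorter than in \cite{SS}. We carry it out in finite volume, by Fubini's theorem,
and need no ergodic decomposition.

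Several other results on $\gamma$ are known. Bourgain \cite{B} proved that for large
$\lambda$ it is positive at almost every energy, with no quantitative lower bound.
Positivity of the metric entropy for all large $\lambda$ was recently obtained in a
preprint of OpenAI \cite{O}, and a preprint of Slijep\v{c}evi\'c \cite{Sl} gives its
value as $\ln\lambda+O(1)$. These two results concern the single energy $2/\lambda$,
whereas Theorem~\ref{thm:stdmap} concerns most energies and says nothing about a
prescribed one. None of these results is used below.

\subsection{General bounds on the Lyapunov exponent}

Theorem~\ref{thm:stdmap} follows from an estimate for stationary potentials. Let $T$
be an invertible measure-preserving map of a probability space $(\Omega,\mu)$, not
necessarily ergodic. Let $f:\Omega\to\mathbb{R}$ be bounded and measurable, and
define $H$ by (\ref{eq:H}) with $V(n)=f(T^n\omega)$.

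\begin{thm}\label{th2}
Suppose that $V(0)$ and $V(1)$ are independent. Let $I$ be an interval, and let
$A,M\geq1$ be such that for every $E\in I$
\begin{equation}\label{eq:hyp}
\sup|f-E|\leq M~,\qquad \mu\{|f-E|\leq s\}\leq As \quad\text{for all } s>0~.
\end{equation}
Put $B=A^2(2M+10)$. Then for all $\lambda\geq1$ and $t\geq0$
\[ \meas\left\{E\in I \,\mid\, \gamma(E)<\ln\lambda-2B-1-t\right\}
   \leq\frac{2}{\lambda^2}\exp\left[-\frac{t\lambda^2}{B(1+2\ln\lambda)}\right]~. \]
\end{thm}

\paragraph{Example} Take the skew shift
$T(\omega_1,\omega_2)=(\omega_1+\alpha,\omega_2+\omega_1)$ on $\mathbb{T}^2$, and
$f(\omega)=h(\omega_2)$ with $h\in C^1(\mathbb{T})$. The variables
$V(0)=h(\omega_2)$ and $V(1)=h(\omega_1+\omega_2)$ are independent. Thus
Theorem~\ref{th2} applies, for every $\alpha$, on any compact interval which contains
no critical value of $h$.

\vspace{2mm}\noindent
For comparison, the second result of \cite{SS} assumes that $2\ell-1$ consecutive
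values of the potential are independent, and gives $\lambda^\ell$ in the exponent, up
to logarithms. It therefore needs three independent values to reach $\lambda^2$. That
result is separate from the theorem on the standard map, and we do not reprove it.

\section{Preliminaries}\label{s:prelim}

Define the transfer matrices and their mean growth rates by
\[ \Phi_N(E)=\prod_{n=N}^{1}
   \begin{pmatrix}\lambda(E-V(n))&-1\\1&0\end{pmatrix}~,\qquad
   \gamma_N(E)=\frac1N\int\ln\|\Phi_N(E)\|\,d\mu~. \]
By the Furstenberg--Kesten theorem \cite{FK}, for each $E$ the limit
$\gamma(E;\omega)=\lim_N N^{-1}\ln\|\Phi_N(E)\|$ exists almost surely. As in
\cite{SS}, we set $\gamma(E)=\int\gamma(E;\omega)\,d\mu$. Bounded convergence gives
$\gamma_N(E)\to\gamma(E)$.

Let $H_N$ be the restriction of $H$ to $\{1,\dots,N\}$, and let
$E_1\leq\dots\leq E_N$ be its eigenvalues. The finite-volume density of states is the
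probability measure
\[ \rho_N(J)=\frac1N\int\#\{j \mid E_j\in J\}\,d\mu~. \]
The upper left entry of $\Phi_N(E)$ equals $\lambda^N\det(E-H_N)$, since both solve
$D_N=\lambda(E-V(N))D_{N-1}-D_{N-2}$ with $D_0=1$, $D_{-1}=0$. Hence
\[ \gamma_N(E)\geq\ln\lambda+\int\ln|E-E'|\,d\rho_N(E')~. \]
This elementary inequality is all we need of the Thouless--Jones formula. Since
$\ln|x|\geq-\int_0^1\mathbf{1}_{\{|x|\leq r\}}\,dr/r$, it implies
\begin{equation}\label{eq:thj}
\gamma_N(E)\geq\ln\lambda-\int_0^1\rho_N[E-r,E+r]\,\frac{dr}{r}~.
\end{equation}

We shall also use Cauchy's interlacing theorem \cite[\S4.3]{HJ}: if $k<N$ rows and the
same $k$ columns are deleted from $H_N$, the eigenvalues $E'_1\leq\dots\leq E'_{N-k}$
of the remaining matrix satisfy
\begin{equation}\label{eq:interlace}
E_j\leq E'_j\leq E_{j+k}~,\qquad 1\leq j\leq N-k~.
\end{equation}

\section{Application of the Thouless--Jones formula}

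The next statement plays the role of \cite[Proposition 1]{SS}.

\begin{prop}\label{prop:thj}
Let $I$ be an interval, $B>0$, and $0<\delta\leq1$. Suppose that
\begin{equation}\label{eq:dos}
\rho_N[E-r,E+r]\leq Br\ln\frac er
\qquad\text{for all } N\geq1,\ E\in I,\ \delta\leq r\leq1~.
\end{equation}
Then for every $t\geq0$
\[ \meas\left\{E\in I \,\mid\, \gamma(E)<\ln\lambda-2B-1-t\right\}
   \leq2\delta\exp\left[-\frac{t}{B\delta\ln(e/\delta)}\right]~. \]
\end{prop}

\begin{proof}
Denote the right-hand side by $2\eta$, so that $0<\eta\leq\delta$. For $E\in I$, split
the integral in (\ref{eq:thj}) into three parts.

\vspace{1mm}\noindent{\bf i)} The range $\delta\leq r\leq1$ contributes at most
$B\int_0^1\ln(e/r)\,dr=2B$.

\vspace{1mm}\noindent{\bf ii)} The range $\eta\leq r\leq\delta$ contributes at most
\[ \rho_N[E-\delta,E+\delta]\,\ln\frac\delta\eta
   \leq B\delta\ln\frac e\delta\,\ln\frac\delta\eta=t~. \]

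\vspace{1mm}\noindent{\bf iii)} The remainder is
$u_N(E)=\int_0^\eta\rho_N[E-r,E+r]\,dr/r$. As $\rho_N$ is a probability measure,
Fubini's theorem gives $\int_{\mathbb{R}}\rho_N[E-r,E+r]\,dE=2r$, and therefore
$\int_{\mathbb{R}}u_N(E)\,dE=2\eta$.

\vspace{1mm}\noindent
Thus $u_N\geq\ln\lambda-2B-t-\gamma_N$ on $I$. Consequently $\liminf_N u_N>1$ on the set
whose measure we are estimating. By Fatou's lemma, this measure is at most $2\eta$.
\end{proof}

\section{Theorem~\ref{th2}: proof}

To verify (\ref{eq:dos}) we use a deterministic bound on the number of eigenvalues. Its
proof is given at the end of the section.

\begin{prop}\label{prop:count}
Let $\lambda^{-2}\leq r\leq1$, and suppose that $|V(n)-E|\leq M$ for all $n$. Put
$K=2M+10$, and call a site $n$ \emph{bad} if
\[ |V(n)-E|\,|V(n+1)-E|\leq Kr~. \]
Then the number of eigenvalues of $H_N$ in $[E-r,E+r]$ is at most the number of bad
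sites in $\{1,\dots,N\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $E\in I$ and $\lambda^{-2}\leq r\leq1$. Put $X=|V(0)-E|$ and $Y=|V(1)-E|$. By
stationarity, each site is bad with probability $\mu\{XY\leq Kr\}$, so
Proposition~\ref{prop:count} gives
\[ \rho_N[E-r,E+r]\leq\mu\{XY\leq Kr\}~. \]
Now $X$ and $Y$ are independent. Applying (\ref{eq:hyp}) first to $X$ and then to $Y$,
and recalling that $B=A^2K\geq1$, we get
\[\begin{split}
\mu\{XY\leq Kr\}
 &\leq\int\min\Big(1,\frac{AKr}{Y}\Big)\,d\mu
  =\int_0^1\mu\Big\{Y\leq\frac{AKr}{s}\Big\}\,ds\\
 &\leq\int_0^1\min\Big(1,\frac{Br}{s}\Big)\,ds
  \leq r+Br\ln\frac1r\leq Br\ln\frac er~.
\end{split}\]
Hence (\ref{eq:dos}) holds with $\delta=\lambda^{-2}$, and Proposition~\ref{prop:thj}
yields the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $k$ be the number of bad sites in $\{1,\dots,N\}$, and let $G$ be the set of the
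other sites. Suppose that $[E-r,E+r]$ contains $k+1$ eigenvalues $E_j,\dots,E_{j+k}$ of
$H_N$. By (\ref{eq:interlace}), it also contains an eigenvalue $E'$ of the restriction
of $H$ to $G$. Let $\psi\neq0$ be a corresponding eigenvector, extended by zero to
$\mathbb{Z}$, and put $w_n=|V(n)-E'|$. For $n\in G$ the eigenvalue equation gives
\begin{equation}\label{eq:eig}
w_n|\psi(n)|\leq\lambda^{-1}\big(|\psi(n-1)|+|\psi(n+1)|\big)~,
\end{equation}
and, since $|E'-E|\leq r\leq1$ and $n$ is not bad,
\begin{equation}\label{eq:good}
w_nw_{n+1}\geq|V(n)-E|\,|V(n+1)-E|-2Mr-r^2>9r\geq9\lambda^{-2}~.
\end{equation}
Multiply (\ref{eq:eig}) by $|\psi(n)|$ and sum over $n\in G$. Using (\ref{eq:good}) and
then the Cauchy--Schwarz inequality, we see that $S=\sum_n w_n|\psi(n)|^2$ satisfies
\[\begin{split}
S&\leq\frac2\lambda\sum_{n\in G}|\psi(n)|\,|\psi(n+1)|\\
 &\leq\frac23\sum_{n\in G}\sqrt{w_n}\,|\psi(n)|\cdot\sqrt{w_{n+1}}\,|\psi(n+1)|
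  \leq\frac23\,S~.
\end{split}\]
So $S=0$. But $w_n>0$ on $G$ by (\ref{eq:good}), hence $\psi=0$, a contradiction.
\end{proof}

\section{Standard map: proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stdmap}]
The point $(x_0,x_1)=T\omega$ is uniformly distributed on $\mathbb{T}^2$. Therefore
$V(0)$ and $V(1)$ are independent, each with density $1/(\pi\sqrt{1-y^2})$ on $(-1,1)$.
For $|y|\leq1-\xi/2$ we have $\sqrt{1-y^2}\geq1-|y|\geq\xi/2$, so the density there is
at most $1/\xi$. Thus, for $E\in I=[-1+\xi,1-\xi]$,
\[ \mu\{|V(0)-E|\leq s\}\leq2s/\xi \]
when $s\leq\xi/2$. For $s>\xi/2$ the same bound is trivial. Hence Theorem~\ref{th2}
applies with $A=2/\xi$, $M=2$, and $B=56/\xi^2$.

Take $t=\frac\epsilon2\ln\lambda$, and let $\lambda\geq e$ be so large that $t\geq2B+1$.
Then $(1-\epsilon)\ln\lambda\leq\ln\lambda-2B-1-t$ and $1+2\ln\lambda\leq3\ln\lambda$.
The measure in question is therefore at most
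\[ \frac{2}{\lambda^2}\exp\left[-\frac{\epsilon\lambda^2}{6B}\right]
   \leq\exp\left[-\frac{\epsilon\,\xi^2\lambda^2}{336}\right]~. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
Take $\xi=1/4$ for (a) and $\xi=(1-|E_0|)/2$ for (b). For all large $\lambda$, the energy
interval in the statement and its translates by $\pm2/\lambda$ lie in $[-1+\xi,1-\xi]$,
and $c\,\epsilon\,\xi^2\lambda^2>\lambda^\beta$. Both parts now follow from
Theorem~\ref{thm:stdmap}, with a half-line as $\Lambda(E_0)$.
\end{proof}

\end{document}
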